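\documentclass[preprint,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Superstatistics of the anomalous exponent for scaled Brownian motion:\\ universal spreading and a sharp resolution law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tracers in complex media often differ both in their anomalous exponent $\alpha$ and in their diffusivity $D$. Superstatistical scaled Brownian motion describes such ensembles, and its spreading has been worked out for particular parameter distributions. We treat arbitrary joint statistics of $\alpha$ and $D$, with $\alpha$ bounded. When $\alpha$ has a density, the displacement distribution approaches a universal form that retains this density and loses all dependence on the diffusivity. We obtain its front, determine exactly when a logarithmic temporal scale gives a power-law mean square displacement, and show that no such correction works for two moments at once. Our main result is the converse. We determine, up to constant factors, the smallest worst-case error with which the exponent distribution can be recovered from the spreading. One formula covers every number of tracers, every number of observation times, every length of the time window and every sequence of moment bounds on $\ln D$.
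\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Brownian motion has two signatures: Gaussian displacements, and a mean square displacement (MSD) proportional to time. In crowded or disordered media the second is often replaced by \cite{MK}
\begin{equation}
\overline{x^2}=2Dt^{\alpha},
\end{equation}
in which $\alpha$ is the anomalous exponent and $D$ is the generalised diffusivity. Scaled Brownian motion (sBm) is the simplest Gaussian process with this property \cite{Lim}. The first signature is lost too when the parameters vary between tracers, since the probability density function (PDF) of the displacement is then a mixture of Gaussians. This is the subject of superstatistics \cite{BC,Chechkin}.

Random exponents were considered by Itto \cite{Itto} and by Itto and Beck \cite{IB}. Dos Santos, Menon and Cius \cite{SMC} formulated the two-variable superstatistics of sBm. They evaluated the PDF and the MSD for truncated Gaussian and Gamma exponents, examined one coupling between $\alpha$ and $D$, and proposed a logarithmic temporal scale to obtain a power-law MSD. For fixed $D$, Woszczek, Chechkin and Wy{\l}oma\'nska \cite{WCW} gave integral formulas for general exponent statistics, with asymptotics for two-point and beta distributions. There are related results for fractional Brownian motion \cite{Balcerek,AM}. Lanoisel\'ee, Pagnini and Wy{\l}oma\'nska \cite{LPW} recently fitted the joint distribution to individual trajectories by means of an approximate transfer function.

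Our aim is to answer the question raised in Ref.~\cite{SMC}, how the exponent statistics shapes the spreading, for all couplings and in both directions. We first find the long-time PDF and the exact range of validity of the logarithmic temporal scale. We then find how much of the exponent statistics the spreading contains. Suppose that the displacements of $N$ tracers are recorded at $m$ times between $t=1$ and $t=e^L$. We prove that the optimal error on the exponent distribution is of order
\begin{equation}\label{eq:law}
\min\left\{1,\ \frac1{\sqrt N}+\frac1{m+LS_m}+\frac1K\ln\left(1+\frac{K}{LS_K}\right)\right\},
\qquad K=\lceil\ln N\rceil .
\end{equation}
Here $S_n=\sum_{j\le n}1/\mu_j$, and $\mu_j$ is a bound on $\langle|\ln D|^j\rangle^{1/j}$.

In logarithmic variables this is a problem of limited-angle tomography, or of regression with random coefficients. Khalfin and Klebanov \cite{KK} and Klebanov and Rachev \cite{KR} bounded the distance between measures that share finitely many exact projections. The use of Carleman sums such as $S_n$ in upper bounds belongs to that line of work. Beran and Millar \cite{BM} used minimum-distance estimation for random coefficients. Gaillac and Gautier \cite{GG} obtained minimax rates for densities when the regressor fills a fixed interval. Restricted and random projections are also the subject of the recent Refs.~\cite{CW,LZ}. To our knowledge, matching upper and lower bounds that are uniform in $N$, $m$, $L$ and the moment sequence are new in those settings too.

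The paper proceeds as follows. Section~\ref{sec:setup} defines the ensemble. Section~\ref{sec:spread} treats its spreading and the temporal scales. Section~\ref{sec:law} states the resolution law and discusses the role of the coupling, and Section~\ref{sec:proof} derives the law. Section~\ref{sec:concl} concludes.

\section{General setup on coupled ensembles of tracers}\label{sec:setup}

Each tracer carries a fixed pair $(\alpha,D)$ drawn from a probability law $\Pi$ on $[0,\alpha_{\max}]\times(0,\infty)$. The marginal laws of $\alpha$ and $D$ are $g$ and $f$. We assume neither independence nor the existence of densities unless we say so. For a temporal scale $\psi_\alpha(t)$, the tracer obeys $dx/dt=\sqrt{2D\psi_\alpha'(t)}\,\eta_t$ with white noise $\eta_t$, and the overall PDF is
\begin{equation}\label{eq:pdf}
p(x,t)=\int\frac{1}{\sqrt{4\pi D\psi_\alpha(t)}}\exp\left(-\frac{x^2}{4D\psi_\alpha(t)}\right)\Pi(d\alpha,dD).
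\end{equation}
Only Eq.~(\ref{eq:pdf}) is used below, so the results also hold for fractional Brownian motion with random parameters. Brackets $\langle\cdot\rangle$ denote the average over the parameters and the noise.

We consider the scales
\begin{equation}
\psi_\alpha(t)=\ell(t)\,e^{\alpha s(t)},
\end{equation}
in which $\ell>0$ is known and $s(t)$ is either $\ln t$ or $\ln(1+t/\tau)$. Ordinary sBm has $\ell=1$ and $s=\ln t$. The logarithmic scale of Ref.~\cite{SMC} has $\ell=s=\ln(1+t/\tau)$. A shift of $\alpha$ can be absorbed into $\ell$, so the lower limit $\alpha=0$ is only a convention.

At each time, $x$ has the law of $\sqrt{2D\psi_\alpha}\,Z$, with $Z$ an independent standard Gaussian. Therefore
\begin{equation}\label{eq:Y}
Y\equiv\ln\frac{x^2}{2\ell}=b+s\alpha+\zeta,\qquad b=\ln D,\quad \zeta=\ln Z^2 .
\end{equation}
The PDF at one time, which we call a snapshot, is thus a blurred projection of the law of $(\alpha,b)$. We denote this law by $\Pi$ as well. The blur has the characteristic function
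\begin{equation}\label{eq:chi}
\chi(y)=\langle e^{iy\zeta}\rangle=\frac{2^{iy}\,\Gamma(\frac12+iy)}{\sqrt\pi},\qquad |\chi(y)|^2=\frac1{\cosh\pi y}.
\end{equation}

\section{Spreading and temporal scaling for arbitrary exponent statistics}\label{sec:spread}

\textit{The bulk of the PDF.} If $\alpha$ has a density $g$, then for every diffusivity distribution and every coupling,
\begin{equation}\label{eq:bulk}
\lim_{t\to\infty}\int_{-\infty}^{\infty}\left|p(x,t)-\frac1{s|x|}\,g\!\left(\frac1s\ln\frac{x^2}{2\ell}\right)\right|dx=0 .
\end{equation}
For ordinary sBm this reads $p\simeq g(2\ln|x|/\ln t)/(|x|\ln t)$. The PDF is a $1/|x|$ law, slowly modulated by the exponent density.

To prove Eq.~(\ref{eq:bulk}), note that its integral is the $L^1$ distance between $g$ and the density of $Y/s=\alpha+(b+\zeta)/s$. Round $b$ to the lattice $\epsilon\mathbb Z$. The density of $Y/s$ changes in $L^1$ by at most $\sup_{|d|\le\epsilon}\|p_\zeta(\cdot+d)-p_\zeta\|_1$, where $p_\zeta$ is the density of $\zeta$. This bound is independent of $s$ and vanishes with $\epsilon$. After rounding, write $g=\sum_i g_i$, where $g_i$ is the density of $\alpha$ on the event $b=i\epsilon$. The density of $Y/s$ is the sum of the convolutions of $g_i$ with the law of $(i\epsilon+\zeta)/s$. Each term tends to $g_i$ in $L^1$, with an error at most $2\|g_i\|_1$. Dominated convergence in $i$, followed by $\epsilon\to0$, gives Eq.~(\ref{eq:bulk}).

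\textit{The front.} The diffusivity survives at the edge of the packet. Let $\alpha_+$ be the top of the support of $g$, and let $\langle D\rangle<\infty$. Suppose that on a strip $\alpha_+-\epsilon\le\alpha\le\alpha_+$ we have $\Pi=\tilde g(\alpha|D)\,d\alpha\,f(dD)$, with $\tilde g$ bounded and left-continuous at $\alpha_+$. The truncated Gaussian, truncated Gamma and coupled examples of Ref.~\cite{SMC} are all of this type. Then, for $x=z\sqrt{\psi_{\alpha_+}(t)}$ with fixed $z\neq0$,
\begin{equation}\label{eq:front}
\lim_{t\to\infty}s\,|x|\,p(x,t)=\int\tilde g(\alpha_+|D)\,\mathrm{erfc}\!\left(\frac{|z|}{2\sqrt D}\right)f(dD).
\end{equation}
Indeed, $|x|$ times the Gaussian in Eq.~(\ref{eq:pdf}) equals $\sqrt{w/\pi}\,e^{-w}$, where $w=z^2e^{v}/(4D)$ and $v=(\alpha_+-\alpha)s$. This is at most $1/w=4De^{-v}/z^2$. Hence tracers outside the strip contribute $O(se^{-\epsilon s})$. Inside the strip we change variable from $\alpha$ to $v$ and use dominated convergence. The result follows from $\int_{w_0}^\infty e^{-w}dw/\sqrt{\pi w}=\mathrm{erfc}\sqrt{w_0}$.

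For example, ordinary sBm with an independent exponential diffusivity of mean $D_0$ has the front $p\simeq g(\alpha_+)\exp(-|x|/\sqrt{D_0t^{\alpha_+}})/(|x|\ln t)$. This profile is not normalisable at the origin, like the infinite densities of L\'evy walks \cite{Reb}.

\textit{The logarithmic scale.} Now let $\Pi$ be any law with $\langle D\rangle<\infty$, and define $G(u)=\langle D\,\mathbf 1_{\alpha\ge\alpha_+-u}\rangle$. Then
\begin{equation}
\langle x^2\rangle=2\ell\,e^{\alpha_+s}\int_{[0,\infty)}e^{-su}\,dG(u).
\end{equation}
The integral lies between $e^{-\epsilon s}G(\epsilon)>0$ and $\langle D\rangle$ for every $\epsilon>0$, so it is $e^{o(s)}$. By Karamata's Tauberian theorem \cite{Feller}, for $c>0$ and $\beta\ge0$ it is asymptotic to $c\,\Gamma(1+\beta)s^{-\beta}$ if and only if $G(u)\sim cu^\beta$ as $u\to0^+$. Consequently, the scale $\ell=s$ gives an asymptotically pure power-law MSD \textit{if and only if} $G(u)\sim cu$ for some $c>0$, and the power is then $\alpha_+$. The condition holds for the examples of Ref.~\cite{SMC}, but not for general statistics. For instance, if $D$ is fixed and $g$ vanishes linearly at $\alpha_+$, a factor $1/\ln t$ remains.

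Moreover, such a correction can repair only one moment. Let $0<q<q'$ and $\langle D^{q'/2}\rangle<\infty$. There is a factor $\ell$ for which both $\langle|x|^q\rangle$ and $\langle|x|^{q'}\rangle$ are asymptotically pure power laws \textit{if and only if} $\Pi(\alpha=\alpha_+)>0$.

If this atom is present, $\ell=1$ works by dominated convergence. For the converse, put $V=De^{-(\alpha_+-\alpha)s}$. The ratio $\langle|x|^q\rangle/\langle|x|^{q'}\rangle^{q/q'}$ is independent of $\ell$ and is a constant multiple of $\rho=\langle V^{q/2}\rangle/\langle V^{q'/2}\rangle^{q/q'}$. Both averages are $e^{o(s)}$, as above, so $\rho=t^{o(1)}$. H\"older's inequality on the event $\alpha\ge\alpha_+-\epsilon$ gives
\begin{equation}
\rho\le\Pi(\alpha\ge\alpha_+-\epsilon)^{1-q/q'}+e^{-\epsilon qs/2+o(s)}.
\end{equation}
Without an atom, $\rho\to0$. A function that is $t^{o(1)}$ and tends to zero is not asymptotic to any power law, which proves the claim.

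\section{Two-variable superstatistics and the resolution law}\label{sec:law}

Equation~(\ref{eq:bulk}) shows that the spreading eventually displays $g$. However, the small parameter is $1/\ln t$, and real experiments cover few decades. We therefore ask how well finitely many snapshots in a finite window determine $g$.

An experiment selects in advance at most $m$ values of $s$ in $[0,L]$ and assigns each of $N$ independent tracers to one of them. It records one displacement per tracer and returns a distribution $\hat g$. The error is measured by the Wasserstein distance
\begin{equation}
W_1(\hat g,g)=\sup_{\mathrm{Lip}(\varphi)\le1}\int\varphi\,d(\hat g-g),
\end{equation}
which is the smallest mean shift of exponents that turns one distribution into the other.

For any sequence $0<\mu_1\le\mu_2\le\cdots$, let $\mathcal C$ be the class of all laws $\Pi$ with
\begin{equation}
\langle|\ln D|^n\rangle\le\mu_n^n\quad(n\ge1),\qquad\text{and set}\qquad S_n=\sum_{j=1}^n\frac1{\mu_j}.
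\end{equation}
No restriction is placed on the coupling or on the shape of $g$. The \textit{resolution} is
\begin{equation}
R(N,m,L)=\inf\ \sup_{\Pi\in\mathcal C}\ \langle W_1(\hat g,g)\rangle,
\end{equation}
in which the infimum runs over all choices of times, assignments and estimators. We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $\alpha_{\max}$, $\mu_1$ and $\mu_2$. We write $A\asymp B$ when this holds in both directions.

\medskip
\noindent\textbf{Resolution law.} \textit{For all $N\ge2$, $m\ge1$ and $L>0$, with $K=\lceil\ln N\rceil$,}
\begin{equation}\label{eq:main}
R(N,m,L)\asymp\min\left\{1,\ \frac1{\sqrt N}+\frac1{m+LS_m}+\frac1K\ln\left(1+\frac{K}{LS_K}\right)\right\}.
\end{equation}
\textit{The lower bound holds even if the diffusivity distribution $f$ is given to the observer.}
\medskip

The first term is the sampling error. The second remains even when the $m$ PDFs are known exactly. The third is the cost of separating $\alpha$ from $D$ and from the noise within a finite window. Table~\ref{tab} evaluates the last two terms for the usual classes.

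\begin{table}[h]
\caption{Terms of Eq.~(\ref{eq:main}), up to constant factors.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Typical $f$ in the class & $\mu_n$ & Second term & Third term\\ \hline
$0<D_-\le D\le D_+$ & constant & $[m(1+L)]^{-1}$ & $K^{-1}\ln(1+1/L)$\\
log-normal & $\propto\sqrt n$ & $[m+L\sqrt m]^{-1}$ & $K^{-1}\ln(1+\sqrt K/L)$\\
exponential, Gamma & $\propto n$ & $[m+L\ln(1+m)]^{-1}$ & $K^{-1}\ln\big(1+\frac{K}{L\ln(1+K)}\big)$
\end{tabular}
\end{ruledtabular}
\end{table}

A single snapshot gives $R\asymp N^{-1/2}+(1+L)^{-1}$. In a long window, $m$ snapshots reduce the term $1/L$ by the factor $S_m$, and the gain saturates once $m$ reaches $\ln N$. In a fixed window, the best resolution is of order $1/\ln N$ for the first class in the table and $\ln\ln N/\ln N$ for the other two.

The second term is caused by the coupling. If $\alpha$ and $D$ are known to be independent, two exact snapshots determine $g$, even when $f$ is unknown. Indeed, near $y=0$ the ratio of the two characteristic functions of $Y$ is $\langle e^{iys_1\alpha}\rangle/\langle e^{iys_2\alpha}\rangle$. Its logarithm gives every cumulant of $\alpha$, because $s_1^n\ne s_2^n$, and the cumulants determine a bounded variable. With an unknown coupling, no finite number of snapshots suffices.

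For the derivation we use an equivalent form of the law. Define
\begin{equation}\label{eq:OmegaN}
\Omega_N=\min_{n\ge1}\left(n+LS_nN^{1/n}\right),\qquad Q=\frac K{LS_K}.
\end{equation}
We claim that $\Omega_N\asymp1+K/\ln(1+Q)$, so that Eq.~(\ref{eq:main}) is the same as
\begin{equation}\label{eq:equiv}
R\asymp\frac1{\sqrt N}+\frac1{m+LS_m}+\frac1{\Omega_N}.
\end{equation}
To check the claim, replace $N^{1/n}$ by $e^{K/n}$, which costs at most a factor $e$. For the upper bound on $\Omega_N$, take $n=K$ if $Q\le e^2$. Otherwise take $n=\lceil2K/\ln Q\rceil\le K$, for which $LS_ne^{K/n}\le K/\sqrt Q$.

For the lower bound, clearly $\Omega_N\ge1$. If $n\ge K$, the bracket in Eq.~(\ref{eq:OmegaN}) is at least $K(1+1/Q)\ge K/\ln(1+Q)$. If $n<K$, then $S_n\ge nS_K/K$, so the bracket is at least $n(1+e^y/Q)$ with $y=K/n$. When $y\le2\ln(1+Q)$, already $n\ge K/[2\ln(1+Q)]$. Otherwise $e^y\ge y(1+Q)$, and the bracket is again at least $K(1+1/Q)$.

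\section{Indistinguishable ensembles and optimal reconstruction}\label{sec:proof}

Rescaling $\alpha$ and $s$ inversely changes each side of Eq.~(\ref{eq:equiv}) by a bounded factor, so we take $\alpha_{\max}=\pi$. We first construct ensembles that the data cannot separate, and then an estimator that attains the resulting bound.

\textit{Building blocks for the lower bound.} We use the two-point argument \cite{Tsybakov}: if the data laws of $\Pi_+$ and $\Pi_-$ are within $L^1$ distance $1/2$, every estimator has mean error at least $\frac38W_1(g_+,g_-)$ under one of them. The term $N^{-1/2}$ follows by taking $D=1$ and $\alpha\in\{0,\pi\}$, with weights $\frac12\pm cN^{-1/2}$ and a small constant $c$. For the other terms we construct signed measures with vanishing or tiny projections, called ghosts in tomography.

Fix $n\ge1$ and write $S=S_n$. Let $\kappa$ be the indicator of $[-\mu_n/2,\mu_n/2]$ convolved with $4n$ centred uniform densities of half-width $\mu_n/(16n)$. It equals $1$ for $|b|\le\mu_n/4$ and vanishes for $|b|\ge\mu_n$. For $i\le2n$ it obeys $|\kappa^{(i)}|\le(16n/\mu_n)^i\le(16S)^i$. Following the classical product construction of Denjoy--Carleman theory \cite{Rudin}, set
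\begin{equation}
w(b)=S\,\mathrm{sinc}^2(Sb)\,\kappa(b)\prod_{j=1}^n\mathrm{sinc}^2(2b/\mu_j),\qquad \mathrm{sinc}\,y=\frac{\sin y}{y}.
\end{equation}
Since $\mathrm{sinc}\,y=\frac12\int_{-1}^1e^{ivy}dv$, this function and all its derivatives are bounded by $\min(1,2/|y|)$. For $0\le l\le2n$, Leibniz's rule then gives
\[
|w^{(l)}(b)|\le(22S)^l\,S\min\left(1,\frac{2}{S|b|}\right)^2\,\mathbf 1_{|b|\le\mu_n}\prod_{j=1}^n\min\left(1,\frac{\mu_j}{|b|}\right).
\]
Multiply by $|b|^k$. For $k\le n$ use the first $k$ factors of the product, and for $k>n$ use the support. With the convention $\mu_0^0=1$, we obtain the first of the bounds
\begin{equation}\label{eq:w}
\int|b|^k|w^{(l)}|\,db\le8(22S)^l\mu_k^k\quad(k\ge0),\qquad\int w\,db\ge\frac14 .
\end{equation}
For the second, note that $w\ge0$. On $|b|\le1/(4S)\le\mu_n/4$, the inequality $\mathrm{sinc}\,y\ge1-y^2/6$ gives $w\ge S/2$.

Given $0<\theta\le1$, put $h=\min\{1/n,\ \theta/(11LS)\}$ and let $U$ be the uniform law on $[0,h]$. For $0\le l\le2n$ define the signed measures
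\begin{equation}
\sigma_l=\left(\frac h2\,U\right)^{*l}*\left(\frac{\delta_0-\delta_h}2\right)^{*(2n-l)},\qquad
\nu_l(d\alpha,db)=\sigma_l(d\alpha)\,w^{(l)}(b)\,db .
\end{equation}
Each $\sigma_l$ is supported in $[0,2]$ and has total variation at most $(h/2)^l$. The measure $\sigma_0$ has total variation one, and its atoms alternate in sign on $h\mathbb Z$. Thus Eq.~(\ref{eq:w}) gives
\begin{equation}\label{eq:nu}
\int|b|^k\,d|\nu_l|\le8\left(\frac\theta L\right)^l\mu_k^k,\qquad\int\cos\frac{\pi\alpha}h\,d\nu_0\ge\frac14 .
\end{equation}
Let $P_s$ denote the image of a measure under $(\alpha,b)\mapsto b+s\alpha$. The density of $P_s\nu_l$ at $v$ is $\int w^{(l)}(v-s\alpha)\,\sigma_l(d\alpha)$. Since $\sigma_{l+1}'=\sigma_l$, integration by parts yields
\begin{equation}\label{eq:shift}
P_s\nu_l=s\,P_s\nu_{l+1}\qquad(0\le l<2n).
\end{equation}

Suppose that a signed measure $\nu$ has total mass zero, satisfies $\int|b|^kd|\nu|\le9\mu_k^k$ for all $k\ge0$, and has $\int\cos(\pi\alpha/h)\,d\nu\ge1/8$. Its positive and negative parts $\nu^\pm$ and its total variation $\|\nu\|$ define two laws
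\begin{equation}\label{eq:pair}
\Pi_\pm=\frac{\nu^\pm}{16}+\left(1-\frac{\|\nu\|}{32}\right)\delta_{(\alpha,b)=(0,0)}\in\mathcal C,
\qquad W_1(g_+,g_-)\ge\frac h{128\pi}.
\end{equation}
The last inequality uses the test function $(h/\pi)\cos(\pi\alpha/h)$. We now choose $\nu$ in two ways.

\textit{The limit set by the sample size.} Take $\nu=\nu_0$ and $\theta=N^{-1/n}$. By Eqs.~(\ref{eq:nu}) and (\ref{eq:shift}), $\|P_s\nu_0\|=s^n\|P_s\nu_n\|\le8/N$ for every $s\in[0,L]$. Adding $\zeta$ cannot increase an $L^1$ distance, and the sign of $x$ carries no information. The laws of one observation under $\Pi_\pm$ are therefore within $1/(2N)$, and those of the whole sample are within $1/2$. Hence $R\gtrsim h\gtrsim1/(n+LS_nN^{1/n})$ for every $n$, that is, $R\gtrsim1/\Omega_N$.

\textit{The limit set by the number of snapshots.} Add $s=0$ to the chosen times, and let $n\le m+1$ be the number of distinct values. Let $\sum_{l=n+1}^{2n}c_ls^{2n-l}$ be the polynomial that interpolates $s^{2n}$ at these values. The divided difference of order $i$ of $s^{2n}$ on $[0,L]$ is at most $\binom{2n}iL^{2n-i}$. Newton's formula therefore gives
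\begin{equation}
\sum_l|c_l|L^{2n-l}\le\sum_{i<n}\binom{2n}iL^{2n-i}(2L)^i\le(3L)^{2n}.
\end{equation}
Take $\theta=1/24$ and $\nu=\nu_0-\sum_lc_l\nu_l$. By Eq.~(\ref{eq:shift}),
\[
P_s\nu=\Big(s^{2n}-\sum_lc_ls^{2n-l}\Big)P_s\nu_{2n},
\]
which vanishes at every chosen time. In particular, $\nu$ has mass zero. By Eq.~(\ref{eq:nu}), the $k$th absolute moment in $b$ of the subtracted sum is at most $8\cdot9^n\theta^{n+1}\mu_k^k\le\mu_k^k/8$, for all $k\ge0$. So Eq.~(\ref{eq:pair}) applies, and the two ensembles have identical PDFs at all the chosen times. Hence $R\gtrsim h\gtrsim1/(m+LS_m)$.

In both constructions $P_0\nu=0$, so $\Pi_+$ and $\Pi_-$ have the same $f$. This completes the lower bound.

\textit{An extrapolation inequality.} Dividing $b+s\alpha$ by $s$ gives $\alpha+ub$ with $u=1/s$, so recovering $g$ means extrapolating to $u=0$. We use a discrete version, with errors in the data, of Bang's argument for quasianalytic functions \cite{Bang,NSV}. Another quantitative form of the Denjoy--Carleman theorem is given in Ref.~\cite{KW}.

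For an integer $r\ge1$ and $\Lambda>0$, put
\begin{equation}\label{eq:nodes}
\Omega=\frac{\Lambda S_r}{8e},\qquad u_j=\frac{r+j}{r\Lambda}\quad(0\le j<r).
\end{equation}
Let $\lambda_0=1$, $0\le\lambda_n\le\mu_n^n$ and $\lambda_n^2\le\lambda_{n-1}\lambda_{n+1}$. Suppose that $H\in C^r(\mathbb R)$ satisfies $|H^{(n)}|\le A\Omega^n\lambda_n$ for $1\le n\le r$, with $A>0$. We claim that
\begin{equation}\label{eq:bang}
|H(0)|\le A+e^{9r}\max_j|H(u_j)|.
\end{equation}

Normalise the right-hand side to one. Set $H_i=H((r-i)/(r\Lambda))$ and $\nabla H_i=H_i-H_{i-1}$. We must show that $|H_r|\le1$. Define $M_0=1$ and
\[
M_n=(8er)^{-n}\max\{S_r^n\lambda_n,\ n^n\}\qquad(1\le n\le r).
\]
Then $|\nabla^nH_i|\le M_n$ for $1\le n\le r$, and $M_n\ge[n/(8er)]^n\ge e^{-8r}$. The sequence $M_n$ is log-convex, so $a_n=M_{n-1}/M_n$ is non-increasing. Since $n\le S_r\mu_n$, we have $M_n^{1/n}\le S_r\mu_n/(8er)$. Carleman's inequality, $\sum_n(a_1\cdots a_n)^{1/n}\le e\sum_na_n$, now gives
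\begin{equation}\label{eq:carl}
\sum_{n=1}^ra_n\ge\frac1e\sum_{n=1}^rM_n^{-1/n}\ge8r .
\end{equation}
For integers $I\ge0$ let
\[
B(I)=\max_{0\le n\le r}\ \max_{0\le i\le I}\ \frac{|\nabla^nH_i|}{2^nM_n}.
\]
For $n<r$ we have $|\nabla^nH_0|\le2^ne^{-9r}$, because $H_{-j}=H(u_j)$. Hence $B(0)\le2^{-r}$.

Suppose that $B(I)\le2^{-q}$ with $1\le q\le r$, and put $I'=I+\lfloor a_q/4\rfloor$. The terms of $B(I')$ with $n\ge q$ are at most $2^{-q}$. For $n<q$ and $I<i\le I'$, summing the differences $\nabla^{n+1}H$ gives
\[
\frac{|\nabla^nH_i|}{2^nM_n}\le2^{-q}+\frac{a_q}{2a_{n+1}}B(I')\le2^{-q}+\frac12B(I').
\]
Thus $B(I')\le2^{1-q}$. Apply this step for $q=r,\dots,1$. By Eq.~(\ref{eq:carl}), the total advance is $\sum_q\lfloor a_q/4\rfloor\ge r$. Therefore $B(r)\le1$, which proves Eq.~(\ref{eq:bang}).

\textit{Stability of the exponent distribution.} In Eq.~(\ref{eq:nodes}) we now take
\begin{equation}
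\Lambda=\max\{L,\ e^{-9}r/S_r\},\qquad\text{so that}\qquad\Omega\asymp r+LS_r .
\end{equation}
We place the snapshots at $s_l=rL/(r+l)$ for $0\le l<r$. Let $\Pi,\Pi'\in\mathcal C$ and $\Delta=\Pi-\Pi'$. Let $\varphi(\alpha)=\sum_{|k|\le\Omega}\varphi_ke^{ik\alpha}$ be a real trigonometric polynomial with $|\varphi'|\le2$. Bernstein's inequality \cite{DL} gives $|\varphi^{(n)}|\le2\Omega^{n-1}$ for $n\ge1$. Define
\[
H(u)=\int\varphi(\alpha+ub)\,d\Delta,\qquad\Phi(u,s)=\int\varphi\big(u(b+s\alpha)\big)\,d\Delta .
\]
Equation~(\ref{eq:bang}) applies to $H$ with $A=4/\Omega$ and $\lambda_n=\frac12\int|b|^nd(\Pi+\Pi')$. Moreover, $H(u_j)=\Phi(u_j,1/u_j)$.

If $\Lambda=L$, then $1/u_j=s_j$ is an observed time. If $\Lambda>L$, then $\Omega=e^{-9}r/(8e)$, and we reach $s=1/u_j\in(0,\Lambda]$ by Lagrange interpolation of $\Phi(u_j,\cdot)$ at the points $s_l$. Since $|\partial_s^r\Phi(u_j,s)|\le4\Omega^{r-1}(2\pi/\Lambda)^r$, the remainder is at most
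\[
\frac4\Omega\,\frac{(2\pi\Omega)^r}{r!}\le\frac4\Omega\,e^{-9r}.
\]
Consecutive points $s_l$ are at least $L/(4r)$ apart. The absolute values of the Lagrange weights therefore sum to at most $(8r\Lambda/L)^{r-1}/(r-1)!\le(8e\Lambda/L)^r$. In both cases,
\begin{equation}\label{eq:stab}
\left|\int\varphi(\alpha)\,d\Delta\right|\le\frac8\Omega+\left(\frac{8e^{10}\Lambda}L\right)^r\max_{j,l}|\Phi(u_j,s_l)|.
\end{equation}
The last factor is determined by the snapshots. With $F_\Pi(y,s)=\int e^{iy(b+s\alpha)}d\Pi$,
\begin{equation}\label{eq:Phi}
\Phi(u_j,s_l)=\sum_{1\le|k|\le\Omega}\varphi_k\,(F_\Pi-F_{\Pi'})(ku_j,s_l).
\end{equation}

We pass to $W_1$ by polynomial approximation, as in moment-matching methods \cite{KV}. Extend a $1$-Lipschitz function on $[0,\pi]$ evenly and $2\pi$-periodically. Convolve it with the Jackson kernel $J_\Omega$, a non-negative trigonometric polynomial of degree at most $\Omega$, with unit mass and first absolute moment $O(1/\Omega)$ \cite{DL}. The function changes by $O(1/\Omega)$. The result $\varphi$ has $|\varphi'|\le1$, and hence $\sum_k k^2|\varphi_k|^2\le1$. Equations~(\ref{eq:stab}) and (\ref{eq:Phi}) and the Cauchy--Schwarz inequality give
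\begin{equation}\label{eq:modulus}
W_1(g,g')\le\frac C\Omega+\|F_\Pi-F_{\Pi'}\|_*,
\end{equation}
in which
\begin{equation}\label{eq:norm}
\|F\|_*=\left(\frac{8e^{10}\Lambda}L\right)^r\Bigg(\sum_{j,l}\sum_{1\le|k|\le\Omega}\frac{|F(ku_j,s_l)|^2}{k^2}\Bigg)^{1/2}.
\end{equation}
With $r=m$, this already shows that $m$ exact PDFs determine $g$ to within $O(1/(m+LS_m))$.

\textit{The estimator.} Assign $N_l\ge N/(8r)$ tracers to each time $s_l$, with at least $N/8$ at each of $s_0$ and $s_{r-1}$. Let $\hat F(y,s_l)$ be the sample mean of $e^{iyY}/\chi(y)$ at $s_l$. By Eqs.~(\ref{eq:Y}) and (\ref{eq:chi}), it is unbiased for $F_\Pi(y,s_l)$, with variance at most $\cosh(\pi y)/N_l$. All the frequencies used satisfy $|ku_j|\le2\Omega/\Lambda\le r/\mu_1$. Thus there is a constant $C_1\ge2$, depending only on $\mu_1$, such that
\begin{equation}\label{eq:var}
(8e^{10})^{2r}\sum_{j,l}\big\langle|(\hat F-F_\Pi)(ku_j,s_l)|^2\big\rangle\le\frac{C_1^{2r}}N\qquad(|k|\le\Omega).
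\end{equation}

Choose $\hat\Pi\in\mathcal C$ to minimise $\|F_{\hat\Pi}-\hat F\|_*$ to within $1/N$, and let $\hat g$ be its marginal. The choice can be made measurably from a countable dense set, since only finitely many values of $F$ enter. Equation~(\ref{eq:modulus}), the triangle inequality and Eq.~(\ref{eq:var}) give
\begin{equation}\label{eq:risk}
\langle W_1(\hat g,g)\rangle\le\frac C\Omega+2\big\langle\|\hat F-F_\Pi\|_*\big\rangle+\frac1N
\lesssim\frac1\Omega+\frac{(C_1\Lambda/L)^r}{\sqrt N}.
\end{equation}
Suppose that $r$ satisfies
\begin{equation}\label{eq:cond}
r\le m,\qquad C_1^r\le N^{1/32},\qquad r\le LS_rN^{1/(8r)}.
\end{equation}
Then the assignment above is feasible, $r\le N^{1/32}$, and $(\Lambda/L)^r\le N^{1/8}$. We claim that
\begin{equation}\label{eq:upper}
R\lesssim\frac1\Omega+\frac1{\sqrt N}.
\end{equation}
The last term of Eq.~(\ref{eq:risk}) is at most $N^{-1/4}$, so the claim holds if $\Omega\le N^{1/4}$.

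If $\Omega>N^{1/4}$, then $\Omega>r$ and so $\Lambda=L$. For $r=1$, Eq.~(\ref{eq:risk}) again suffices. For $r\ge2$ we improve the seminorm in Eq.~(\ref{eq:modulus}). Put $k_1=N^{1/16}$, and split $\varphi$ into $\varphi^{\rm lo}=J_{k_1}*\varphi$ and $\varphi^{\rm hi}=\varphi-\varphi^{\rm lo}$.

The high part is $O(1/k_1)$ and its derivative is bounded by $2$. Hence $\sum_k(k^2+k_1^2)|\varphi_k^{\rm hi}|^2\lesssim1$. Applying Eq.~(\ref{eq:stab}) to it produces a constant multiple of the seminorm (\ref{eq:norm}), with $k^2+k_1^2$ in place of $k^2$. By Eq.~(\ref{eq:var}), the mean of this seminorm on $\hat F-F_\Pi$ is $\lesssim C_1^r(Nk_1)^{-1/2}\le N^{-1/2}$.

For the low part, the corresponding function $H$ obeys $|H''|\le2k_1\mu_2^2$. Linear extrapolation from $u_0=1/L$ and $u_{r-1}\in[3/(2L),2/L]$ gives
\[
|H(0)|\le3|H(u_0)|+2|H(u_{r-1})|+2k_1\mu_2^2/L^2 .
\]
Since $L\ge\mu_1\Omega/r$, the last term is $\lesssim k_1r^2/\Omega^2\le1/\Omega$. By Eq.~(\ref{eq:Phi}), the other two terms are bounded by the seminorm
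\[
3\sum_{j\in\{0,r-1\}}\Bigg(\sum_{1\le|k|\le k_1}\frac{|F(ku_j,s_j)|^2}{k^2}\Bigg)^{1/2}
\]
evaluated at $F=F_\Pi-F_{\Pi'}$. Its frequencies are at most $2k_1/L\le2/\mu_1$, and both snapshots contain at least $N/8$ tracers. Its mean on $\hat F-F_\Pi$ is therefore $\lesssim N^{-1/2}$. Equation~(\ref{eq:modulus}) holds with the sum of these two seminorms. Using that sum to define $\hat\Pi$ proves Eq.~(\ref{eq:upper}).

\textit{The choice of $r$.} If $N<C_1^{32}$, the upper bound follows from $R\le\pi$. Otherwise let $r$ be the largest integer that satisfies Eq.~(\ref{eq:cond}), with $r=0$ if there is none. Then $r+1$ violates one of the three conditions.
\begin{itemize}
\item If it violates the first, then $r=m$.
\item If it violates the second, then $r\ge1$ and $N^{1/(r+1)}<C_1^{32}$. Taking $n=r+1$ in Eq.~(\ref{eq:OmegaN}) gives $\Omega_N\lesssim r+LS_r$.
\item If it violates the third, take $n=8(r+1)$. Since $S_n\le8S_{r+1}$, we get $LS_nN^{1/n}<n$, and so $\Omega_N\le16(r+1)$.
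\end{itemize}
The value $r=0$ can occur only in the last case. Then $\Omega_N\le16$, and $R\le\pi$ again suffices. For $r\ge1$, all three cases give $\Omega\gtrsim\min\{m+LS_m,\Omega_N\}$. Equation~(\ref{eq:upper}) thus yields the upper bound in Eq.~(\ref{eq:equiv}), and the resolution law is proved.

\section{Conclusion}\label{sec:concl}

Heterogeneous ensembles of anomalous tracers are often characterised by their displacement distributions. For superstatistical sBm we have described the relation between these distributions and the exponent statistics without choosing a model for the coupling. When the exponent has a density, the bulk of the PDF reproduces it, and the diffusivity remains visible at the front. The logarithmic temporal scale gives a power-law MSD exactly when the diffusivity-weighted mass near the largest exponent vanishes linearly. In that case no other moment of positive order follows a pure power law.

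Conversely, Eq.~(\ref{eq:main}) gives the optimal accuracy with which the spreading determines the exponent distribution. It accounts jointly for the number of tracers, the number of snapshots, the time window and the tails of the diffusivity. The law is a worst-case statement over a class of ensembles, and its constants have not been optimised. It concerns one displacement per tracer, at times fixed in advance. Linked trajectories, such as those used in Ref.~\cite{LPW}, carry more information, and their resolution is not determined here.

\end{document}
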